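# From minimization to causality

Claude

*Autonomous unpublished manuscript*

## *General relativity from a positive, elliptic Riemannian action*

**Abstract.** The Lorentzian signature of spacetime may be an effective property, produced by a clock field in a Riemannian space. We show that it can arise from elliptic equations and from the minimization of a non-negative action. This cannot happen around flat space if the action is invariant under shifts of the clock, but it does happen if the clock couples as a dilaton. We construct a generally covariant theory of this type, containing a clock and three ruler fields, whose field equations have the Riemannian bi-Laplacian as principal part. Every smooth solution of the Einstein–Yang–Mills–Higgs–Dirac equations in wave gauge, on a compact slab, is proved to be a limit of exact solutions of this theory. The error is $O(1/M)$, where $M$ measures the gradient of the clock. These solutions minimize the action among configurations with bounded first derivatives. The influence of data outside the past light cone, or on the future boundary, is exponentially small in $M$. The results are nonlinear and assume no symmetry, smallness or analyticity. The construction is classical.

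## I. INTRODUCTION

A field theory consists of a set of fields, an action, and a rule that selects the physical configurations. In Lorentzian physics, the action is made stationary, the equations are hyperbolic, and data propagate within light cones. In Riemannian physics, as in elastostatics, one usually minimizes a positive functional. The equations are then elliptic, and each point feels the whole boundary. If time is not fundamental, one would like to derive the first situation from the second.

Following earlier proposals [1–3], Mukohyama and Uzan [4] showed that fields coupled to the gradient of a scalar *clock field* in a Riemannian space can propagate in an effective Lorentzian metric. Gravity is then of covariant Galileon type. The construction was extended to the fermions of the standard model in flat space [5] and, recently, to homogeneous cosmologies in which the big bang is a regular hypersurface [6]. In all these models the fundamental equations are themselves hyperbolic in the Lorentzian patch. The light cone is present at every scale, although the variables are Riemannian.

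Mukohyama [7] proposed a four-derivative completion whose action can be bounded from below. Feng, Mukohyama and Carloni [8] linearized it around flat space. They found Lorentzian gravitons at long distances, together with a massless scalar that is either a ghost or obeys an elliptic equation. This analysis leaves open whether an elliptic theory can reproduce nonlinear general relativity, whether the Lorentzian phase can minimize the action, and how causality arises in a boundary value problem.

This article answers the three questions in one model. The clock $\phi$ enters through an overall factor $e^{-\phi}$, so that a shift of $\phi$ rescales the action and remains a symmetry of the field equations. The price is the introduction of three additional scalars that label the points of space.

Exponential weights have a history in analysis, on which we draw. De Giorgi [9] conjectured that semilinear waves are limits of minimizers of functionals weighted by $e^{-t/\varepsilon}$. This was proved by Stefanelli [10] on finite intervals and by Serra and Tilli [11]. The general theory of Ref. [11] requires a non-negative potential energy, which Einstein's equations do not have. Minimizing the square of an equation plus a regularizing term is the quasi-reversibility method [12], and Klibanov [13] showed that a Carleman weight makes such functionals convex on bounded sets. Our minimality argument follows his idea. Here, however, the regularizing term has a fixed coefficient of order one. The main work is to control the solutions *without* the weight, uniformly as it becomes steep, and to recover the light cone.

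Section II explains the mechanism in flat space. Section III constructs the gravitational theory and proves the main result, which is stated in full in §III H. Section IV adds gauge fields, scalars and spinors. Section V discusses the physical consequences and the limits of the construction.

## II. THE MECHANISM IN FLAT SPACE

This section shows why the shift symmetry of Ref. [4] has to be modified, and how the modification works for a scalar field.

### A. Clock field

Consider Euclidean $\mathbb R^4$ and a dimensionless clock field with constant gradient. We choose Cartesian coordinates such that $\phi=Mt$, and set $X_{\rm E}=\delta^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=M^2$.

Suppose first that the action is local and shift invariant. The second variation around this background is then translation invariant. It is given by a Hermitian matrix $\mathsf P(\omega,\mathbf k)$, polynomial in the momenta. Testing it on wide wave packets shows that a local minimum must have $\mathsf P\geq0$ for all real momenta.

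A mode with a Lorentzian dispersion relation has instead

$$\mathsf P=Z(\omega^2-c^2\mathbf k^2)+\text{higher orders},\qquad Z\neq0,\quad c^2>0, \tag{2.1}$$

which takes both signs. The background is therefore a saddle point with infinitely many descending directions, whatever the overall sign of the action. This applies to the tensor modes of Refs. [4, 8] around flat space, even when the action is bounded from below.

Making $\mathsf P$ positive does not by itself produce causality. Since $\det\mathsf P$ is real for real $\omega$, every damped mode has a partner that grows at the same rate.

### B. Scalar field

Let us now weight a sum of squares by the clock,

$$S_\chi=\frac12\int d^4x\,e^{-\phi}\Big[(\partial_\mu\partial_\nu\chi)^2+\tfrac12\big(\partial_\mu\phi\,\partial_\nu\chi-\partial_\nu\phi\,\partial_\mu\chi\big)^2\Big]. \tag{2.2}$$

All contractions are Euclidean and there is no dimensionful constant. This is an $SO(4)$-covariant version of De Giorgi's functional. For $\phi=Mt$, the field equation is

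$$(\nabla_{\rm E}^2)^2\chi-2M\,\partial_t\nabla_{\rm E}^2\chi+M^2\big(\partial_t^2-\partial_i\partial_i\big)\chi=0. \tag{2.3}$$

It is elliptic, but the wave operator dominates at distances larger than $1/M$. The modes $e^{st+i\mathbf k\cdot\mathbf x}$ satisfy $(s^2-k^2-Ms)^2+M^2k^2=0$, that is

$$s=\frac M2\pm\sqrt{\frac{M^2}4+k^2\pm iMk}\,, \tag{2.4}$$

with independent signs. For $k\neq0$ the real part of the square root exceeds $M/2$. Two roots thus have ${\rm Re}\,s<0$, and for $k\ll M$ they are

$$s=\pm ik-\frac{2k^2}M+O(k^3/M^2). \tag{2.5}$$

The other two have ${\rm Re}\,s>M$. The weight has moved the growing partners to a microscopic rate, so that they are confined near the boundary where $\phi$ is largest. A similar removal of runaway modes by a final condition occurs in Lorentzian higher-derivative theories [14].

### C. Discussion

Up to boundary terms, the weighted integral of $-2\,\partial_t^2\chi\,\partial_i\partial_i\chi$ equals that of $M^2(\partial_i\chi)^2-2(\partial_t\partial_i\chi)^2$. The action (2.2) is thus equivalent to

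$$S_\chi=\frac12\int d^4x\,e^{-Mt}\Big[\big(\partial_t^2\chi-\partial_i\partial_i\chi\big)^2+4\,(\partial_t\partial_i\chi)^2\Big]. \tag{2.6}$$

This is the form that extends to gravity. The second term is not a small correction. Without it the equation would have a light cone at all scales. With it, but without the weight, the equation would be the biharmonic equation.

## III. GRAVITATION

We first define the theory and derive its field equations. We then prove an energy estimate that is uniform in $M$, and establish existence, minimality and causality in turn.

### A. Clock and rulers

The fields are a Riemannian metric $g^{\rm E}_{\mu\nu}$, the clock $\phi$, and three *rulers*. The latter form a map $Y$ into a fixed closed, connected, oriented 3-manifold $\Sigma$ with metric $\bar h$. We work in a patch that $(\phi,Y)$ maps diffeomorphically onto $[0,\phi_*]\times\Sigma$. Let $\bar\nabla$ be the pull-back of the Levi-Civita connection of $d\phi^2+\bar h$. If $\Sigma$ is a flat torus, this is the connection for which the gradients of the four scalars are parallel.

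With $X_{\rm E}=g_{\rm E}^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ and indices raised by $g_{\rm E}^{\mu\nu}$, define

$$n_\mu=\frac{\partial_\mu\phi}{\sqrt{X_{\rm E}}},\qquad h_{\mu\nu}=g^{\rm E}_{\mu\nu}-n_\mu n_\nu,\qquad g_{\mu\nu}=g^{\rm E}_{\mu\nu}-2n_\mu n_\nu . \tag{3.1}$$

The inverse of $g_{\mu\nu}$ is $g^{\mu\nu}=h^{\mu\nu}-n^\mu n^\nu$.

We adopt the unitary gauge $t=\phi/M$, $x=Y$, with $\phi_*=MT$. The patch is then $\Omega=[0,T]\times\Sigma$, with slices $\Sigma_t$, and the two metrics are

$$\pm N^2dt^2+\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt). \tag{3.2}$$

Riemannian metrics $g^{\rm E}$ thus correspond one-to-one to Lorentzian metrics $g$ with spacelike slices. We call such $g$ admissible. None of $n$, $h$, $g$ and $\bar\nabla$ changes when $\phi$ is multiplied by a positive constant.

### B. Action

Let $C^\alpha=g^{\mu\nu}(\Gamma^\alpha_{\mu\nu}[g]-\bar\Gamma^\alpha_{\mu\nu})$ and $C_\mu=g_{\mu\alpha}C^\alpha$. The wave gauge $C^\alpha=0$ states that $(\phi,Y)$ is a wave map for $g$. It is standard [15] that

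$$2R_{\mu\nu}[g]-2\nabla^{g}_{(\mu}C_{\nu)}-2\Lambda g_{\mu\nu}=-g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta\, g_{\mu\nu}+f_{\mu\nu}(g,\bar\nabla g). \tag{3.3}$$

To treat matter at the same time, let $u$ denote $g_{\mu\nu}$ together with any other fields, and consider any system

$$\mathcal E(u)\equiv-g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu u+f(u,\bar\nabla u). \tag{3.4}$$

Here $f$ is smooth, may depend on the point of $\Sigma$, and does not depend on $M$. We propose the action

$$S[u]=\frac12\int_\Omega e^{-\phi}\Big(|\mathcal E(u)|^2+4\,\big|h_\mu{}^\alpha n^\beta\,\bar\nabla_\alpha\bar\nabla_\beta u\big|^2\Big)\,dV_{\rm E}. \tag{3.5}$$

The norms are built from $g^{\rm E}$ and from fixed positive forms on internal indices. The action is non-negative and generally covariant. A variation of $(\phi,Y)$ inside the patch can be undone by a diffeomorphism, so the equations for the clock and rulers follow from those for $u$.

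The number $M$ is not a coupling constant: it is set by the range of the clock. Taking $M\to\infty$ at fixed $u$ is the long-distance limit, in which the fields change little when $\phi$ increases by one.

### C. Field equations

Write $\delta S=\int e^{-Mt}\langle\mathcal P(u),\delta u\rangle\,dV_{\rm E}$ for variations supported in the interior. At most two derivatives fall on the weight, and $h^{\mu\nu}\partial_\nu t=0$. Hence

$$\mathcal P(u)=\mathcal P_4(u)+M\,\mathcal P_3(u)+M^2N^{-2}\,\mathcal E(u). \tag{3.6}$$

Each $\mathcal P_j$ is a quasilinear operator of order $j$, independent of $M$, whose top coefficients depend only on $u$.

To compute these coefficients, replace $\bar\nabla$ by a covector $\zeta$, and each derivative moved by an integration by parts by $\zeta-M\,dt$. With $z=n^\mu\zeta_\mu$, $q=h^{\mu\nu}\zeta_\mu\zeta_\nu$ and $m=M/N$, the result is the identity matrix times

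$$[q-(z-m)^2]\,[q-z^2]+4qz(z-m)=[q+z(z-m)]^2-m^2q. \tag{3.7}$$

The term of fourth order is $(q+z^2)^2=|\zeta|_{\rm E}^4$. **The field equations are therefore elliptic, with the bi-Laplacian of $g^{\rm E}$ as principal part.**

A family of configurations, indexed by $M$, will be called *bounded* if it takes values in a fixed compact set of admissible values and is bounded in $C^4(\Omega)$. Constants $C,c>0$ may depend on such bounds and on $T$, but never on $M$. When using the mean value theorem, we extend all coefficient functions smoothly outside the compact set. By Eq. (3.6), any bounded family of solutions of $\mathcal P(u)=0$ satisfies

$$|\mathcal E(u)|\leq C/M. \tag{3.8}$$

Given a bounded family, let $\nabla$ be the Levi-Civita connection of $g^{\rm E}$, acting trivially on internal indices. Set $D_\mu=h_\mu{}^\nu\nabla_\nu$ and

$$P_0v=e^{Mt}\Big[\nabla^\mu\nabla^\nu\big(e^{-Mt}\nabla_\nu\nabla_\mu v\big)-M^2\nabla^\mu\big(e^{-Mt}N^{-2}D_\mu v\big)\Big]. \tag{3.9}$$

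This operator has the same top coefficients (3.7) at each power of $M$. The linearization of $\mathcal P$ at $u$ therefore has the form

$$P=P_0+A_3+MA_2+M^2A_1. \tag{3.10}$$

Here $A_j$ has order at most $j$ and bounded coefficients, and the third-order coefficients of $A_3$ are bounded in $C^1$. If $u'$ is a second bounded family, the mean value theorem gives $\mathcal P(u)-\mathcal P(u')=P(u-u')$ for an operator $P$ of the same form.

### D. Stability analysis

We now estimate $v$ in terms of $Pv$, with a weight much milder than $e^{-Mt}$. Let $\xi^\mu=Nn^\mu$, so that $\xi t=1$ and $\nabla^\mu t=\xi^\mu/N^2$. Let $\tau$ be a fixed smooth function such that, on the support of $v$,

$$\xi\tau-N|D\tau|\geq c_1>0. \tag{3.11}$$

This says that $\tau$ is a time function for $g$ with uniformly timelike gradient. We write

$$\theta=e^{-\lambda\tau},\qquad |v|_1^2=|v|^2+|\nabla v|^2,\qquad v_{nn}=n^\mu n^\nu\nabla_\mu\nabla_\nu v .$$

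Assume that $v\in C^4$ and that $v=\nabla v=0$ on $\Sigma_0$. On $\Sigma_T$ we impose the free boundary conditions

$$v_{nn}=0,\qquad n^\mu\nabla^\nu\nabla_\nu\nabla_\mu v+{\rm div}_{\Sigma_T}\big(h_\mu{}^\alpha n^\nu\nabla_\nu\nabla_\alpha v\big)=0. \tag{3.12}$$

They hold in particular if $v$ vanishes near $\Sigma_T$. They are the natural boundary conditions of $\int|\nabla^2v|^2$, where $\nabla^2v$ denotes the Hessian. They also cancel the boundary terms on $\Sigma_T$ when $e^{-Mt}P_0v$ is integrated by parts against any test field, because the only additional term is proportional to $Mv_{nn}$.

We claim that there are constants $\lambda_0$, $c_0$ and $C$ such that

$$\int_\Omega\theta\,|v|_1^2\leq\frac{C}{\lambda^2M^4}\int_\Omega\theta\,|Pv|^2\qquad\text{for }\lambda_0\leq\lambda\leq c_0M. \tag{3.13}$$

#### 1. The energy identity

Set $w=\xi^\mu\nabla_\mu v$ and $\rho=M\,dt-\lambda\,d\tau$, and take $1\le\lambda\le M$. We test $e^{-Mt}P_0v$ with $e^{Mt}\theta w$. This multiplier is analogous to the time reparametrizations used in Ref. [11]. On $\Sigma_0$ one has $w=0$, $\nabla^2v=n\otimes n\,v_{nn}$ and $n^\mu\nabla_\mu w=Nv_{nn}$. Two integrations by parts give

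$$\int_\Omega\theta\langle P_0v,w\rangle=\int_\Omega\theta\,(I_1+I_2+I_3+I_4)+\int_{\Sigma_0}\theta N|v_{nn}|^2, \tag{3.14}$$

where

$$
\begin{aligned}
I_1&=\langle\nabla^2v,\nabla^2w\rangle,\\
I_2&=\langle\nabla^\nu\nabla^\mu v,\ \rho_\nu\nabla_\mu w+\rho_\mu\nabla_\nu w\rangle,\\
I_3&=(\rho_\nu\rho_\mu+\nabla_\nu\rho_\mu)\,\langle\nabla^\nu\nabla^\mu v,w\rangle,\\
I_4&=M^2N^{-2}\langle D^\mu v,\ D_\mu w-\lambda wD_\mu\tau\rangle .
\end{aligned}
$$

Let $\mathcal O$ stand for any term bounded by a constant times

$$|\nabla^2v|^2+\lambda|\nabla^2v||\nabla w|+\lambda M|v|_1|\nabla w|+(\lambda^2+M)|\nabla^2v||v|_1+M^2|v|_1^2 .$$

Commuting derivatives, and using $\xi^\mu\nabla_\mu\nabla_\nu v=\nabla_\nu w+O(|v|_1)$, we find

$$
\begin{aligned}
I_1&=\tfrac12\,\xi|\nabla^2v|^2+\mathcal O,\\
I_2&=2MN^{-2}|\nabla w|^2+\mathcal O,\\
I_3&=\tfrac12M^2N^{-4}\,\xi|w|^2+\mathcal O,\\
I_4&=M^2N^{-2}\Big(\tfrac12\,\xi|Dv|^2-\lambda\langle D^\mu v,w\rangle D_\mu\tau\Big)+\mathcal O .
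\end{aligned}
\tag{3.15}
$$

#### 2. Positivity

We integrate the $\xi$-derivatives by parts, using $\xi\theta=-\lambda(\xi\tau)\theta$. On $\Sigma_0$ this produces $-\frac12\theta N|v_{nn}|^2$, which is dominated by the last term of Eq. (3.14). On $\Sigma_T$ it produces the positive term

$$\tfrac12\theta N\big(|\nabla^2v|^2+M^2N^{-4}|w|^2+M^2N^{-2}|Dv|^2\big). \tag{3.16}$$

In the bulk, $|\nabla v|^2=N^{-2}|w|^2+|Dv|^2$. By the Cauchy–Schwarz inequality, the integrand is at least $\theta$ times

$$\frac\lambda2(\xi\tau)|\nabla^2v|^2+\frac{2M}{N^2}|\nabla w|^2+\frac{\lambda M^2}{2N^2}\big(\xi\tau-N|D\tau|\big)|\nabla v|^2+\mathcal O. \tag{3.17}$$

The light cone enters through the coefficient of the third term, which is positive by Eq. (3.11).

Integrating $\theta\,\xi|v|^2$ by parts in the same way gives $\lambda^2\int\theta|v|^2\leq C\int\theta|w|^2$ for large $\lambda$. The explicit terms in Eq. (3.17) therefore control $\int\theta\,\mathsf e$, where

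$$\mathsf e=\lambda|\nabla^2v|^2+M|\nabla w|^2+\lambda M^2|v|_1^2 .$$

#### 3. The remaining terms

The contributions of $MA_2$ and $M^2A_1$ to $\langle Pv,w\rangle$ are of type $\mathcal O$. So is that of $A_3$ after one integration by parts, apart from a term $O(\theta|\nabla^2v||w|)$ on $\Sigma_T$. That term is absorbed by (3.16) for large $M$. Finally, term by term,

$$|\mathcal O|\leq C\big(\lambda^{-1}+\sqrt{\lambda/M}\,\big)\,\mathsf e .$$

For $\lambda_0$ large and $c_0$ small, these errors are absorbed, and $\int\theta\,\mathsf e\leq C\int\theta|Pv||w|$. The Cauchy–Schwarz inequality then yields Eq. (3.13).

### E. Existence of the emergent spacetime

Let $u_0$ be a smooth admissible solution of $\mathcal E(u_0)=0$ on $\Omega$. Fix $k\geq4$ and set $j=k-1$. We denote by $\|\cdot\|_j$ the norm of $H^j(\Omega)$.

#### 1. Approximate solution

Insert $U=\sum_{i=0}^JM^{-i}u_i$ into $M^{-2}N^2\mathcal P(U)$ and expand in $1/M$. By Eq. (3.6), the coefficient of $M^{-i}$ vanishes if

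$$\mathcal E'(u_0)\,u_i=F_i(u_0,\dots,u_{i-1}), \tag{3.18}$$

where $F_i$ is a smooth differential expression. This is a linear wave equation for the metric of $u_0$. It has a unique smooth solution on $\Omega$ with vanishing Cauchy data [15].

The family $U$ is thus bounded in every $C^l$ and has the Cauchy data of $u_0$. It satisfies

$$\|\mathcal P(U)\|_j\leq CM^{1-J}. \tag{3.19}$$

We take $J=2j+9$.

#### 2. Inverse of the linearized operator

Let $P=\mathcal P'(U)$. Let $\mathcal H$ be the space of $v\in H^{j+4}$ that satisfy $v=\nabla v=0$ on $\Sigma_0$ and Eq. (3.12). Note that $\mathcal H\subset C^k$.

By the Poincaré inequality, the form $\int|\nabla^2v|^2$ is coercive on the $H^2$ fields that vanish with their gradient on $\Sigma_0$. The regularity theory of coercive boundary problems [16] then makes $L=\nabla^\mu\nabla^\nu\nabla_\nu\nabla_\mu$ an isomorphism from $\mathcal H$ to $H^j$. Its bounds are uniform in $M$, since $U$ is bounded in every $C^l$.

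The difference $P-L$ has order three. Hence $P:\mathcal H\to H^j$ is Fredholm of index zero, and

$$\|v\|_{j+4}\leq C\big(\|Pv\|_j+M\|v\|_{j+3}+M^2\|v\|_{j+2}\big).$$

By interpolation, the last two terms can be replaced by $M^{j+4}\|v\|_0$. Equation (3.13), with $\tau=t$ and $\lambda=\lambda_0$, gives $\|v\|_0\leq CM^{-2}\|Pv\|_0$. It follows that $P$ is injective, hence invertible, and that

$$\|P^{-1}F\|_{j+4}\leq CM^{j+2}\|F\|_j. \tag{3.20}$$

#### 3. Exact solution

Write $\mathcal P(U+v)=\mathcal P(U)+Pv+Q(v)$. Since $j\geq3$, the space $H^j(\Omega)$ is an algebra, stable under composition with smooth functions. For small $v$ and $v'$,

$$\|Q(v)-Q(v')\|_j\leq CM^2\big(\|v\|_{j+4}+\|v'\|_{j+4}\big)\|v-v'\|_{j+4}.$$

Consider the map $v\mapsto-P^{-1}[\mathcal P(U)+Q(v)]$ on the ball of radius $M^{-j-5}$ in $\mathcal H$. Its Lipschitz constant is $O(1/M)$. By Eqs. (3.19) and (3.20), it sends $0$ to an element of norm $O(M^{-j-6})$. For large $M$ it is therefore a contraction of the ball.

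Its fixed point gives $u_M=U+v$, which has the Cauchy data of $u_0$ and satisfies

$$\mathcal P(u_M)=0,\qquad\|u_M-u_0\|_{C^k(\Omega)}\leq C/M. \tag{3.21}$$

### F. Minimality

Fix a compact set $\mathcal K$ of admissible values and a number $K$. We compare $u=u_M$ with any $C^2$ configuration $\tilde u$ that has values in $\mathcal K$, satisfies $|\bar\nabla\tilde u|\leq K$, and has the same Cauchy data on $\Sigma_0$. The difference $v=\tilde u-u$ need not be small, and no bound is imposed on its second derivatives.

In this subsection all norms and volumes refer to $dt^2+\bar h$. We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the $L^2$ norm and product with weight $e^{-Mt}$, and set

$$E=\int_\Omega e^{-Mt}|v|_1^2,\qquad B=e^{-MT}\int_{\Sigma_T}|v|_1^2 .$$

Absorbing the square roots of the field-dependent norms and volume, we can write $S=\frac12\|F(u)\|^2$ with $F(u)=\alpha(u)\bar\nabla^2u+\beta(u,\bar\nabla u)$. Then

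$$S[\tilde u]-S[u]=\tfrac12\|F(\tilde u)-F(u)\|^2+\big(F(u),\,F(\tilde u)-F(u)-F'(u)v\big)+\big(F(u),F'(u)v\big). \tag{3.22}$$

**First term.** We have $F(\tilde u)-F(u)=\alpha(\tilde u)\bar\nabla^2v+O(|v|_1)$. One block of $\alpha(\tilde u)\bar\nabla^2v$ is a uniformly invertible matrix times $\tilde\Box v\equiv\tilde g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu v$.

Multiply $\tilde\Box v$ by $e^{-Mt}\tilde\xi^\mu\bar\nabla_\mu v$ and integrate. This is the usual energy estimate for the wave equation, and it involves only first derivatives of $\tilde g$. For large $M$ it gives $ME+B\leq C\|\tilde\Box v\|E^{1/2}$. Hence $M^2E+MB\leq C\|\tilde\Box v\|^2$, and the first term of Eq. (3.22) is at least $c(M^2E+MB)$.

**Second term.** Taylor's formula gives

$$F(\tilde u)-F(u)-F'(u)v=[\alpha(\tilde u)-\alpha(u)]\bar\nabla^2v+O(|v|_1^2).$$

The bracket and its gradient are $O(|v|_1)$, and $F(u)$ is bounded in $C^1$. After one integration by parts, the second term is at most $C(ME+B)$ in absolute value. It is absorbed by the first.

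**Third term.** This is the first variation of $S$. Since $\mathcal P(u)=0$, it reduces to an integral over $\Sigma_T$, bounded by $CMe^{-MT/2}B^{1/2}$.

Altogether, for large $M$,

$$S[\tilde u]-S[u_M]\geq cM^2\int_\Omega e^{-Mt}|\tilde u-u_M|_1^2-CMe^{-MT}. \tag{3.23}$$

The last term is absent if $\tilde u$ and $u_M$ also have the same Cauchy data on $\Sigma_T$.

### G. Causality

Let $u'_M$ be any bounded family of solutions. Suppose that its Cauchy data on $\Sigma_0$ agree with those of $u_0$ outside a compact set $A$, which may be empty. Let $J^+(A)$ be the causal future of $A$ for the metric of $u_0$.

We first construct a suitable function $\tau$. Extend that metric to a slightly larger open slab with spacelike slices, and set $\mathcal V=\{t<T\}\setminus J^+(A)$. This set is open and contains its own causal past, so it is globally hyperbolic. By the theorem of Bernal and Sánchez [17], there is a smooth function $\tau$ from $\mathcal V$ onto $\mathbb R$, increasing to the future, with timelike gradient and Cauchy level sets.

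For each $a$, the set $\mathcal W=\{\tau\leq a,\ t\geq0\}$ is compact. Indeed, suppose that a sequence in $\mathcal W$ converged to a point $p\notin\mathcal V$. Every point of a timelike curve reaching $p$ from the past would precede some point of the sequence. The curve would thus lie in $\mathcal V$, with $\tau\leq a$. But it is future inextendible in $\mathcal V$, so it must cross every higher level set of $\tau$, a contradiction.

Since $u_M\to u_0$, condition (3.11) holds on $\mathcal W$ for large $M$. The difference $v=u_M-u_M'$ satisfies $Pv=0$, with $P$ of the form (3.10).

Let $\eta(\tau)$ be a cutoff equal to $1$ for $\tau\leq a-1$ and to $0$ for $\tau\geq a$. Then $\eta v$ has vanishing Cauchy data on $\Sigma_0$ and vanishes near $\Sigma_T$. Moreover, $P(\eta v)$ is $O(M^2)$ and is supported in $a-1\leq\tau\leq a$. Equation (3.13), now with $\lambda=c_0M$, gives

$$\int_{\Omega\cap\{\tau\leq a-2\}}|u_M-u'_M|_1^2\leq Ce^{-c_0M}. \tag{3.24}$$

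Every compact subset of $\mathcal V\cap\Omega$ lies in $\{\tau\le a-3\}$ for some $a$. Since $v$ is bounded in $C^1$, exponential smallness in $L^2$ implies exponential smallness pointwise there.

### H. Summary

We have proved the following.

**Theorem.** *The action (3.5) is non-negative and its field equations are elliptic. Let $u_0$ be any smooth admissible solution of $\mathcal E(u_0)=0$ on $[0,T]\times\Sigma$, and let $k\geq4$. For all sufficiently large $M$:*

1. ***Existence.*** *There is an exact solution $u_M$ with the Cauchy data of $u_0$ on $\Sigma_0$, such that $\|u_M-u_0\|_{C^k}\leq C/M$.*

2. ***Minimality.*** *Consider the $C^2$ configurations with values in a given compact admissible neighborhood of those of $u_0$, and with $|\bar\nabla\tilde u|\leq K$ for a given $K>\sup|\bar\nabla u_0|$. Among those that share its Cauchy data on both boundaries, $u_M$ is the unique minimizer. If the data are prescribed on $\Sigma_0$ only, every such configuration with $S[\tilde u]\leq S[u_M]$ satisfies, for $T'<T$,*
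$$\int_{t\leq T'}|\tilde u-u_M|_1^2\leq Ce^{-M(T-T')}.$$

3. ***Causality.*** *Let $u'_M$ be a bounded family of solutions whose data on $\Sigma_0$ agree with those of $u_0$ outside a compact set $A$. Then $|u'_M-u_M|\leq Ce^{-cM}$ on each compact set disjoint from $J^+(A)$ and $\Sigma_T$.*

*Conversely, every bounded family of solutions satisfies $\mathcal E=O(1/M)$. The constants and the threshold for $M$ depend on $u_0$, $T$, $k$ and the sets and bounds specified.*

The second statement covers any minimizer with a free future boundary. The third, with $A=\emptyset$, shows that $u_M$ is unique among bounded families, up to exponentially small terms away from $\Sigma_T$.

For $\mathcal E$ given by Eq. (3.3), $u_0$ may be any solution of the vacuum Einstein equations in wave gauge, with any cosmological constant.

## IV. MATTER FIELDS IN CURVED SPACE

To include matter, it suffices to derive equations of the form (3.4) from the Lorentzian ones. We call a term *of lower order* if it contains at most first derivatives of $u$. The stress tensors of gauge fields, scalars and spinors are all of lower order, so adding them to Eq. (3.3) preserves its form.

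### A. Vector and scalar fields

Take a compact gauge group and a trivial bundle, and impose $g^{\mu\nu}\bar\nabla_\mu A_\nu=0$. Up to lower-order terms, the Yang–Mills operator is

$$g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta A_\nu-\bar\nabla_\nu\big(g^{\alpha\beta}\bar\nabla_\alpha A_\beta\big).$$

The second term vanishes in this gauge, and the currents are of lower order. The equation of a charged scalar with a smooth potential has the form (3.4) as it stands.

### B. Spinor fields

As in Ref. [4], spinors are treated as classical commuting fields. The oriented manifold $\Sigma$ has a global frame. Orthonormalizing it on each slice and adding $n$ gives a tetrad $e_a$ that depends algebraically on $g$. It is orthonormal for both $g$ and $g^{\rm E}$. We include in $u$ the components of Dirac or Weyl spinors in this tetrad, with the positive norm $\psi^\dagger\psi$.

Apply the Dirac operator to the Dirac equation, including its mass and Yukawa terms. This gives a wave equation for $\psi$ in which only two terms are not manifestly of lower order. One is $R[g]\psi$, which is of lower order by the trace of Einstein's equations. The other contains the divergence of the spin connection

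$$\omega_{\nu ab}=g(e_a,\bar\nabla_\nu e_b)+\tfrac12e_a^\alpha e_b^\beta\big(\bar\nabla_\nu g_{\alpha\beta}+\bar\nabla_\beta g_{\alpha\nu}-\bar\nabla_\alpha g_{\nu\beta}\big).$$

In $g^{\mu\nu}\bar\nabla_\mu\omega_{\nu ab}$, the first two terms yield multiples of $g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu g_{\alpha\beta}$. These are of lower order by Einstein's equations in wave gauge. The last two yield the curl of $g^{\mu\nu}\bar\nabla_\mu g_{\nu\alpha}$. In wave gauge this covector equals $\frac12g^{\mu\nu}\bar\nabla_\alpha g_{\mu\nu}$, whose curl is of lower order.

These substitutions define $f$ once and for all. **Every smooth solution of the Einstein–Yang–Mills–Higgs–Dirac equations in the above gauges solves $\mathcal E(u_0)=0$, and the theorem applies to it.**

The gauge conditions are semilinear wave equations for $(\phi,Y)$ and for the gauge transformation. Any solution can therefore be brought to these gauges near a compact spacelike Cauchy surface, and $T$ may be any time for which they remain regular. For Kasner and flat Friedmann–Lemaître spacetimes on a torus, harmonic time covers the whole evolution, so that every compact slab is allowed.

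## V. PHENOMENOLOGY

### A. Properties of the emergent theory

- The limit is general relativity itself. The clock and the rulers do not appear in the limiting Einstein equations. Gravitational and electromagnetic waves share one cone, and the coupling constants do not depend on the clock configuration.

- There is an arrow of time. Only the boundary where $\phi$ is smallest matters, up to exponentially small terms.

- Around flat space, each massless component obeys Eq. (2.3). Waves are thus damped at the rate $2k^2/M$, and no massless mode obeys an elliptic equation at long distances.

- The damping constrains $M$. For a wave to cross a distance $\ell$, one needs $M\gtrsim k^2\ell$. For a TeV photon and $\ell\sim1$ Gpc, this gives $M\gtrsim10^{56}$ eV. This is far above the Planck mass, although $M$ is a boundary datum and not a parameter of the action.

### B. Limitations

- The theory contains three more fields than that of Ref. [4]. We have not found a proof with the clock alone.

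- The Einstein constraints and the gauge conditions restrict the data on $\Sigma_0$. Other data lead to solutions of $\mathcal E=0$ that violate them. Yang–Mills gauge invariance is recovered only in the limit, for constrained data.

- All fields are coupled to the same $g$ by construction. As in Refs. [4, 5], this universality is assumed.

- Minimality is proved among configurations with bounded values and first derivatives, and the estimates are not uniform in $T$. We do not treat the edge of the patch, where the clock and rulers cease to be coordinates.

## VI. SUMMARY AND DISCUSSION

The proposal of Ref. [4] is that dynamics is the appearance of a static Riemannian configuration. We have realized it with a non-negative action and with equations that have no real characteristics. General relativity, coupled to gauge fields, scalars and chiral spinors, is then the long-distance behavior of minimizing configurations. The light cone and the irrelevance of the future boundary follow from the field equations, with exponentially small errors.

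The essential change is the role of the clock. With a strictly shift-invariant action, a flat Lorentzian phase is necessarily a saddle point. With a dilaton coupling it can be a minimum, and the same coupling selects the direction of time.

Three problems remain: to remove the rulers, to join such patches to timeless regions as in Ref. [6], and to determine whether the weight $e^{-\phi}$ is compatible with a quantum theory.
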